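\documentclass[12pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage{url}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\val}{\textnormal{val}}

\begin{document}

\title{A Short Proof of Parallel Repetition\\ for GHZ-Supported Games via Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mc G$ be a 3-player game of value less than 1, with an arbitrary predicate, whose query distribution has support $\{(x,y,z)\in\F_2^3: x+y+z=0\}$. Liu, Lovett and Mittal used Kelley--Meka spreadness to show that $\val(\mc G^{\otimes n})\le\exp(-n^c)$. Exponential decay has since been established for all multiplayer games, and the simplest proof we know of applies the Hales--Jewett theorem repeatedly to a recursively built sequence of games.

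We give a direct proof that
\[ \val(\mc G^{\otimes n})\le \exp(-\kappa n)\qquad\text{for all } n\geq 1, \]
with an explicit $\kappa=\kappa(\mc G)>0$. It bounds a single expectation from above and from below, and uses only Jensen's inequality and the pigeonhole principle.
\end{abstract}

\tableofcontents

\section{Introduction}

A $k$-player game $\mc G$ is played by $k$ cooperating players who cannot communicate. Each of them sees one entry of a random tuple of questions and returns an answer, and a fixed predicate of the questions and answers decides whether they win. The best winning probability they can achieve is the value $\val(\mc G)$. In the parallel repetition $\mc G^{\otimes n}$~\cite{FRS94}, they receive $n$ independent tuples at once and have to win on all of them.

If $\val(\mc G)<1$, how fast does $\val(\mc G^{\otimes n})$ decay? For two players, Raz~\cite{Raz98} proved that the decay is exponential. For more players, the only general bound was for a long time Verbitsky's~\cite{Ver96}, which goes through the density Hales--Jewett theorem and is extremely weak.

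The questions of the GHZ game~\cite{GHZ89} are three random bits of even parity. Dinur, Harsha, Venkat and Yuen~\cite{DHVY17} singled out this distribution as a test case that lies beyond Raz's method. Polynomial decay for all games with this query support was shown in~\cite{HR20,GHMRZ21}. Exponential decay was shown for the GHZ predicate itself in~\cite{BKM23}, and for XOR predicates in~\cite{BBKLM25,BM26}. For arbitrary predicates, the main theorem of Liu, Lovett and Mittal~\cite[Theorem 1.1]{LLM26} gives the bound $\exp(-n^c)$ for all sufficiently large $n$, with an absolute constant $c>0$. Their proof builds on the work of Kelley and Meka~\cite{KM23} and on a sparse graph counting theorem~\cite{FHHK24}.

Recently, Gemini~\cite{Gem26} proved exponential decay for every multiplayer game, and Mittal~\cite{Mit26} gave an exposition that aims at the simplest qualitative proof.\footnote{We know~\cite{Gem26} only through the account in~\cite{Mit26}, according to which it avoids the Hales--Jewett theorem and obtains better constants than the exposition does.} That proof clones players until the game has a question with no winning answer. It proceeds by induction over the player--question pairs, of which the GHZ support has six. Each round builds a high-dimensional grid game out of the previous game, and applies the Hales--Jewett theorem~\cite{HJ63} to it.

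In this work, we show that the GHZ support needs none of this machinery. We give a self-contained proof of the following:

\begin{theorem}[Parallel Repetition for GHZ-Supported Games]\label{thm:main}
Let $\mc G$ be a 3-player game with $\val(\mc G)<1$, and suppose that its query distribution has support
\[ \{(x,y,z)\in\F_2^3 : x+y+z=0\}. \]
Let $p>0$ be the least probability of these four questions, let $q$ be the size of the smallest of the three answer sets, and let $N=(q+1)^2\binom{q+1}{2}$. Then, for every $n\ge1$,
\[ \val(\mc G^{\otimes n})\le \exp(-\kappa n),\qquad\text{where}\quad \kappa=\frac{2p}{N(2q)^N}. \]
\end{theorem}

In particular, $\val(\mc G^{\otimes n})\le\exp(-n^{1/2})$ for all $n\ge\kappa^{-2}$, which is the main theorem of~\cite{LLM26} with $c=1/2$. Exponential decay already follows from~\cite{Gem26,Mit26}; our contribution is the proof. It has no induction, no Ramsey theorem, no Fourier analysis and no information theory, and it never passes to a game with more players.

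The argument is specific to the GHZ support. Also, $\kappa$ is very small when all three answer sets are large, a regime in which the method of~\cite{LLM26} does better. We do not reprove the separate concentration bound~\cite[Theorem 1.2]{LLM26}.

\subsection{Organization}

Section~\ref{sec:overview} explains the idea and its relation to earlier proofs. Section~\ref{sec:prelims} has the definitions and the standard reduction to uniform questions. Section~\ref{sec:webs} introduces a random configuration of rectangles, called a \emph{web}, and proves two facts about it. Section~\ref{sec:parrep} proves Theorem~\ref{thm:main}.

\section{Overview}\label{sec:overview}

Suppose the questions are uniform, so that the players in $\mc G^{\otimes n}$ receive $x$, $y$ and $x+y$ for independent uniform $x,y\in\F_2^n$. Fix a strategy, and let $W$ be the set of pairs $(x,y)$ on which it wins. We wish to show that the density $\alpha$ of $W$ is exponentially small.

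\subsection{Step 1: Equal Answers Force a Bit}

Consider a rectangle $\{x,x'\}\times\{y,y'\}\subseteq W$, and a coordinate $i$. The third player has four inputs on this rectangle, two on the diagonal and two on the anti-diagonal. Suppose that, in coordinate $i$, the two diagonal inputs have the same bit and get the same answer, and likewise for the two anti-diagonal inputs. Then the diagonal bit must equal the anti-diagonal bit, since otherwise we could read off a perfect strategy for $\mc G$.

The coincidence on the diagonal comes from the pigeonhole principle. We take $q+1$ inputs $z^1,\dots,z^{q+1}$ of the third player, and hang a random rectangle on every pair of them, with that pair as its diagonal. This is the web. Let $J$ be the set of coordinates in which all the anti-diagonal inputs have the same bit and get the same answer. If the web lies in $W$, then the anti-diagonals determine $z^1$ on $J$. But $z^1$ is independent of the anti-diagonals, and so
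\[ \E\left[\ind[\text{the web lies in } W]\cdot 2^{|J|}\right]\le 1. \]

\subsection{Step 2: Counting Instead of Ramsey Theory}

Nothing so far prevents $J$ from being empty. One could enlarge the configuration until a Ramsey theorem forces the required coincidences, which is the approach of~\cite{Mit26}. We observe instead that the weight $2^{|J|}$ already pays for their rarity.

Indeed, $2^{|J|}$ counts the sets $I\subseteq J$. For a fixed $I\subseteq[n]$, we can guarantee $I\subseteq J$ by shrinking $W$ to a subset on which the third player's bits and answers in $I$ are fixed. This loses a factor of at most $(2q)^{|I|}$ in density. By Jensen's inequality, a set of density $\sigma$ contains the web with probability at least $\sigma^N$. Summing over $I$, the expectation above is at least $\alpha^N(1+(2q)^{-N})^n$, and we are done.

\paragraph{Relation to Earlier Proofs.}
The observation about rectangles is a variant of the hardness of bow-ties~\cite{GHMRZ21}, which are the squares of~\cite{LLM26}. We ask only for equal answers where a square has equal inputs, so we never need to find a square. Relaxing equal inputs to equal answers is also the starting point of~\cite{Mit26}. Taking conditionally independent copies at a polynomial cost in probability is the conditioning, gluing or cloning step of~\cite{HHR16,BKM23,BM26,Gem26,Mit26}, and the count of grids in Lemma~\ref{lemma:count} is the classical one~\cite{KST54,Sid93}. Attaching a gadget to every pair in a large set, in preparation for the pigeonhole principle, goes back to Tutte~\cite{Des54}. It underlies the partite construction~\cite{NR81} that is used in~\cite{Mit26}. What we believe to be new is the two-sided estimate with the weight $2^{|J|}$, which replaces both the induction and the Ramsey theorem.

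\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$. Subscripts denote coordinates of a vector, and superscripts distinguish different vectors. The \emph{density} of a set $S\subseteq\F_2^n\times\F_2^n$ is $|S|/4^n$.

\begin{definition}[GHZ-Supported Game]
A \emph{GHZ-supported game} $\mc G$ consists of finite nonempty answer sets $\mc A,\mc B,\mc C$, a distribution $Q$ with support $\{(x,y,z)\in\F_2^3:x+y+z=0\}$, and a predicate $V:\F_2^3\times\mc A\times\mc B\times\mc C\to\{0,1\}$.
\end{definition}

\begin{definition}[Parallel Repetition and Value]
A \emph{strategy} for $\mc G^{\otimes n}$ is a triple of maps $f:\F_2^n\to\mc A^n$, $g:\F_2^n\to\mc B^n$, $h:\F_2^n\to\mc C^n$. It \emph{wins} on $(x,y,z)$ if
\[ V\big(x_i,y_i,z_i,f(x)_i,g(y)_i,h(z)_i\big)=1\qquad\text{for all } i\in[n]. \]
The \emph{value} $\val(\mc G^{\otimes n})$ is the largest winning probability of a strategy, when the triples $(x_i,y_i,z_i)$ are drawn independently from $Q$. We identify $\mc G$ with $\mc G^{\otimes 1}$.
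\end{definition}

Thus $\val(\mc G)<1$ says that no strategy for $\mc G$ wins on all four questions, a condition that does not depend on their probabilities. The following reduction is standard~\cite{FV02}.

\begin{lemma}\label{lemma:uniform}
Let $\mc G$ be a GHZ-supported game whose least likely question has probability $p$. Let $\tilde{\mc G}$ be the same game with the uniform distribution $U$ on the four questions. If $\val(\tilde{\mc G}^{\otimes k})\le\lambda^k$ for all $k\ge1$, then $\val(\mc G^{\otimes n})\le\big(1-4p(1-\lambda)\big)^n$ for all $n\geq 1$.
\end{lemma}
\begin{proof}
Write $Q=4p\cdot U+(1-4p)\cdot Q'$ for a distribution $Q'$. To sample the questions, put each coordinate in a set $T$ independently with probability $4p$, and then use $U$ inside $T$ and $Q'$ outside $T$. Once $T$ and the questions outside $T$ are fixed, the answers in $T$ form a strategy for $\tilde{\mc G}^{\otimes |T|}$. Hence, the players win with probability at most $\E[\lambda^{|T|}]=(1-4p+4p\lambda)^n$.
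\end{proof}

\section{Webs of Rectangles}\label{sec:webs}

In this section, we define our random configuration. No game is involved yet.

\begin{definition}[Rectangle]
A \emph{rectangle} is a tuple $(x,x',y,y')$ of vectors in $\F_2^n$, not necessarily distinct. It \emph{lies in} a set $S\subseteq\F_2^n\times\F_2^n$ if $\{x,x'\}\times\{y,y'\}\subseteq S$. Its \emph{diagonal} $(z,z')$ and \emph{anti-diagonal} $(u,v)$ are given by
\[ z=x+y,\qquad z'=x'+y',\qquad u=x+y',\qquad v=x'+y. \]
\end{definition}

Every rectangle satisfies $u+v=z+z'$. The map $(x,x',y,y')\mapsto(z,z',u,x)$ is a bijection, so in a uniformly random rectangle with a prescribed diagonal, $u$ is uniform.

\begin{definition}[Web]
For $m\ge2$, a \emph{random $m$-web} is sampled as follows. Choose $z^1,\dots,z^m\in\F_2^n$ uniformly and independently. Then, independently for each pair $1\le j<k\le m$, choose a uniformly random rectangle $R^{jk}$ with diagonal $(z^j,z^k)$, and call its anti-diagonal $(u^{jk},v^{jk})$. The web \emph{lies in} $S$ if all of its rectangles do.
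\end{definition}

\begin{lemma}\label{lemma:indep}
Conditioned on all the anti-diagonals of a random $m$-web, $z^1$ is uniform.
\end{lemma}
\begin{proof}
The vectors $z^j$ and $u^{jk}$ are all uniform and independent, and $v^{jk}=u^{jk}+z^j+z^k$. So the anti-diagonals are determined by the vectors $u^{jk}$ and the sums $z^1+z^2,\dots,z^1+z^m$, and these are jointly independent of $z^1$.
\end{proof}

\begin{lemma}\label{lemma:count}
If $S\subseteq\F_2^n\times\F_2^n$ has density $\sigma$, then a random $m$-web lies in $S$ with probability at least $\sigma^{m^2\binom m2}$.
\end{lemma}
\begin{proof}
Let $x^1,\dots,x^m,y^1,\dots,y^m\in\F_2^n$ be uniform and independent, and let $\mc E$ be the event that $(x^j,y^k)\in S$ for all $j,k\in[m]$. Two applications of Jensen's inequality give
\[ \Pr[\mc E]=\E_{y^1,\dots,y^m}\Big[\Pr_x\big[\forall k:(x,y^k)\in S\big]^m\Big]
\ge\Big(\E_x\Big[\Pr_y\big[(x,y)\in S\big]^m\Big]\Big)^m\ge\sigma^{m^2}. \]
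For $\vec z=(z^1,\dots,z^m)$, define
\[ \gamma(\vec z)=\Pr\big[\mc E \mid x^j+y^j=z^j\text{ for all } j\in[m]\big], \]
so that $\E[\gamma(\vec z)]=\Pr[\mc E]$ for uniform $\vec z$. Under this conditioning, $(x^j,x^k,y^j,y^k)$ is a uniformly random rectangle with diagonal $(z^j,z^k)$, and it lies in $S$ whenever $\mc E$ holds. Hence, given $\vec z$, each rectangle $R^{jk}$ of the web lies in $S$ with probability at least $\gamma(\vec z)$. These rectangles are independent given $\vec z$, so by Jensen's inequality once more, the web lies in $S$ with probability at least
\[ \E\Big[\gamma(\vec z)^{\binom m2}\Big]\ge\Pr[\mc E]^{\binom m2}\ge\sigma^{m^2\binom m2}. \qedhere \]
\end{proof}

\section{Parallel Repetition for GHZ-Supported Games}\label{sec:parrep}

In view of Lemma~\ref{lemma:uniform}, the main task is the uniform case:

\begin{theorem}\label{thm:uniform}
Let $\mc G$ be a GHZ-supported game with uniform questions and $\val(\mc G)<1$. Let $q=|\mc C|$ and $N=(q+1)^2\binom{q+1}2$. Then, for every $n\ge1$,
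\[ \val(\mc G^{\otimes n})\le\big(1+(2q)^{-N}\big)^{-n/N}. \]
\end{theorem}

Fix such a game, and a strategy $(f,g,h)$ for $\mc G^{\otimes n}$. Let $W$ be the set of pairs $(x,y)$ such that the strategy wins on $(x,y,x+y)$. The density $\alpha$ of $W$ is the winning probability. For $z\in\F_2^n$ and $i\in[n]$, define the \emph{label}
\[ \ell_i(z)=\big(z_i,\,h(z)_i\big)\in\F_2\times\mc C. \]
Sample a random $(q+1)$-web, and let $\mc W$ be the event that it lies in $W$. Let $J$ be the set of coordinates $i$ for which all the vectors $u^{jk},v^{jk}$, over all pairs $j<k$, have one and the same label $\ell_i$. We bound $\E\big[\ind_{\mc W}\cdot2^{|J|}\big]$ in both directions.

\subsection{The Upper Bound}

\begin{lemma}\label{lemma:rect}
Suppose that a rectangle with diagonal $(z,z')$ and anti-diagonal $(u,v)$ lies in $W$. If $\ell_i(z)=\ell_i(z')$ and $\ell_i(u)=\ell_i(v)$, then $z_i=u_i$.
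\end{lemma}
\begin{proof}
Let the rectangle be $(x,x',y,y')$, and suppose that $z_i\ne u_i=v_i$. Since $x+x'=z+v$ and $y+y'=z+u$, we have $x_i\ne x'_i$ and $y_i\ne y'_i$. So the following is a well-defined strategy for $\mc G$:
\[
\begin{array}{lll}
\text{Player 1:}\quad & x_i\mapsto f(x)_i,\quad & x'_i\mapsto f(x')_i;\\[2pt]
\text{Player 2:} & y_i\mapsto g(y)_i, & y'_i\mapsto g(y')_i;\\[2pt]
\text{Player 3:} & z_i=z'_i\mapsto h(z)_i=h(z')_i,\quad & u_i=v_i\mapsto h(u)_i=h(v)_i.
\end{array}
\]
The $i$\textsuperscript{th} coordinates of the inputs $(x,y,z)$, $(x',y',z')$, $(x,y',u)$, $(x',y,v)$ are the four questions of $\mc G$. On each of them, this strategy gives the answers that $(f,g,h)$ gives in coordinate $i$, and therefore wins. This contradicts $\val(\mc G)<1$.
\end{proof}

\begin{lemma}\label{lemma:upper}
We have $\E\big[\ind_{\mc W}\cdot2^{|J|}\big]\le1$.
\end{lemma}
\begin{proof}
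Suppose that $\mc W$ holds, and let $i\in J$. For all $j<k$ we have $z^j_i+z^k_i=u^{jk}_i+v^{jk}_i=0$, so the vectors $z^1,\dots,z^{q+1}$ have the same $i$\textsuperscript{th} bit. There are only $q$ possible answers, so $\ell_i(z^j)=\ell_i(z^k)$ for some $j<k$. Applying Lemma~\ref{lemma:rect} to $R^{jk}$, we get
\[ z^1_i=z^j_i=u^{jk}_i=u^{12}_i. \]
Thus, $\mc W$ implies that $z^1$ agrees with $u^{12}$ on all of $J$.

Now condition on all the anti-diagonals. This fixes $J$ and $u^{12}$, while $z^1$ remains uniform by Lemma~\ref{lemma:indep}. So the conditional probability of $\mc W$ is at most $2^{-|J|}$. Multiplying by $2^{|J|}$ and averaging proves the lemma.
\end{proof}

\subsection{The Lower Bound}

\begin{lemma}\label{lemma:lower}
We have $\E\big[\ind_{\mc W}\cdot2^{|J|}\big]\ge\alpha^N\big(1+(2q)^{-N}\big)^n$.
\end{lemma}
\begin{proof}
For $I\subseteq[n]$, partition the pairs $(x,y)\in W$ according to the labels $(\ell_i(x+y))_{i\in I}$. There are at most $(2q)^{|I|}$ parts, so some part $W_I$ has density at least $\alpha(2q)^{-|I|}$. If the web lies in $W_I$, then $\mc W$ holds. Moreover $I\subseteq J$ in this case, because each $u^{jk}$ and each $v^{jk}$ equals $x+y$ for some $(x,y)\in W_I$. By Lemma~\ref{lemma:count} with $m=q+1$,
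\begin{align*}
\E\big[\ind_{\mc W}\cdot2^{|J|}\big]&=\sum_{I\subseteq[n]}\Pr\big[\mc W\text{ and } I\subseteq J\big]\\
&\ge\sum_{I\subseteq[n]}\big(\alpha(2q)^{-|I|}\big)^N=\alpha^N\big(1+(2q)^{-N}\big)^n. \qedhere
\end{align*}
\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Lemmas~\ref{lemma:upper} and~\ref{lemma:lower} give $\alpha^N\big(1+(2q)^{-N}\big)^n\le1$ for every strategy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The support is symmetric in the three players, so we may assume that $q=|\mc C|$. Let $\delta=(2q)^{-N}$ and $\lambda=(1+\delta)^{-1/N}$. The uniform version of $\mc G$ also has value less than 1, so Theorem~\ref{thm:uniform} and Lemma~\ref{lemma:uniform} give
\[ \val(\mc G^{\otimes n})\le\exp\big(-4p(1-\lambda)n\big). \]
Finally, $N(1-\lambda)\ge1-\lambda^N=\delta/(1+\delta)\ge\delta/2$, and hence $4p(1-\lambda)\ge 2p\delta/N=\kappa$.
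\end{proof}

\begin{thebibliography}{GHMRZ21}

\bibitem[BBKLM25]{BBKLM25}
A.~Bhangale, M.~Braverman, S.~Khot, Y.~P. Liu, and D.~Minzer.
Parallel repetition for 3-player XOR games. In \emph{STOC}, 2025.

\bibitem[BKM23]{BKM23}
M.~Braverman, S.~Khot, and D.~Minzer.
Parallel repetition for the GHZ game: Exponential decay. In \emph{FOCS}, 2023.

\bibitem[BM26]{BM26}
M.~Braverman and D.~Minzer.
Parallel repetition for $k$-player XOR games. arXiv:2610.30455, 2026.

\bibitem[Des54]{Des54}
B.~Descartes (W.~T. Tutte).
Solution to advanced problem no.~4526. \emph{Amer. Math. Monthly}, 61:352, 1954.

\bibitem[DHVY17]{DHVY17}
I.~Dinur, P.~Harsha, R.~Venkat, and H.~Yuen.
Multiplayer parallel repetition for expanding games. In \emph{ITCS}, 2017.

\bibitem[FHHK24]{FHHK24}
Y.~Filmus, H.~Hatami, K.~Hosseini, and E.~Kelman.
Sparse graph counting and Kelley--Meka bounds for binary systems. In \emph{FOCS}, 2024.

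\bibitem[FRS94]{FRS94}
L.~Fortnow, J.~Rompel, and M.~Sipser.
On the power of multi-prover interactive protocols. \emph{Theoret. Comput. Sci.}, 134(2):545--557, 1994.

\bibitem[FV02]{FV02}
U.~Feige and O.~Verbitsky.
Error reduction by parallel repetition---a negative result. \emph{Combinatorica}, 22(4):461--478, 2002.

\bibitem[Gem26]{Gem26}
Gemini.
Exponential parallel repetition for all multiplayer games, 2026.
\url{https://github.com/google/gemini-math/blob/main/multi-player-parallel-repetition/paper.pdf}.

\bibitem[GHMRZ21]{GHMRZ21}
U.~Girish, J.~Holmgren, K.~Mittal, R.~Raz, and W.~Zhan.
Parallel repetition for the GHZ game: A simpler proof. In \emph{APPROX/RANDOM}, 2021.

\bibitem[GHZ89]{GHZ89}
D.~M. Greenberger, M.~A. Horne, and A.~Zeilinger.
Going beyond Bell's theorem. In \emph{Bell's Theorem, Quantum Theory and Conceptions of the Universe}, pages 69--72. Kluwer, 1989.

\bibitem[HHR16]{HHR16}
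J.~H\k{a}z{\l}a, T.~Holenstein, and A.~Rao.
Forbidden subgraph bounds for parallel repetition and the density Hales--Jewett theorem. arXiv:1604.05757, 2016.

\bibitem[HJ63]{HJ63}
A.~W. Hales and R.~I. Jewett.
Regularity and positional games. \emph{Trans. Amer. Math. Soc.}, 106:222--229, 1963.

\bibitem[HR20]{HR20}
J.~Holmgren and R.~Raz.
A parallel repetition theorem for the GHZ game. arXiv:2008.05059, 2020.

\bibitem[KM23]{KM23}
Z.~Kelley and R.~Meka.
Strong bounds for 3-progressions. In \emph{FOCS}, 2023.

\bibitem[KST54]{KST54}
T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an.
On a problem of K.~Zarankiewicz. \emph{Colloq. Math.}, 3:50--57, 1954.

\bibitem[LLM26]{LLM26}
Y.~P. Liu, S.~Lovett, and K.~Mittal.
Improved parallel repetition for GHZ-supported games via spreadness. In \emph{CCC}, 2026. arXiv:2602.09290.

\bibitem[Mit26]{Mit26}
K.~Mittal.
Exponential parallel repetition for all multiplayer games: An exposition. arXiv:2612.19512, 2026.

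\bibitem[NR81]{NR81}
J.~Ne\v{s}et\v{r}il and V.~R\"odl.
Simple proof of the existence of restricted Ramsey graphs by means of a partite construction. \emph{Combinatorica}, 1(2):199--202, 1981.

\bibitem[Raz98]{Raz98}
R.~Raz.
A parallel repetition theorem. \emph{SIAM J. Comput.}, 27(3):763--803, 1998.

\bibitem[Sid93]{Sid93}
A.~Sidorenko.
A correlation inequality for bipartite graphs. \emph{Graphs Combin.}, 9(2):201--204, 1993.

\bibitem[Ver96]{Ver96}
O.~Verbitsky.
Towards the parallel repetition conjecture. \emph{Theoret. Comput. Sci.}, 157(2):277--282, 1996.

\end{thebibliography}

\end{document}
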